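\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\SYT}{SYT}
\DeclareMathOperator{\Tab}{Tab}

\title[Products of nonsymmetric Macdonald polynomials]
{A rule for products of nonsymmetric Macdonald polynomials, and its range of positivity}
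\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Du, Jin and Lin expanded the product of a $t$-Demazure atom and a Hall--Littlewood
polynomial as a sum over standard Young tableaux that is positive in $t$ and $1-t$.
They asked for a version with the Macdonald parameter $q$.
We introduce $q$ and also remove the symmetry hypothesis on the second factor.
Our rule expands the product of any nonsymmetric Macdonald polynomial with any
partially symmetric Macdonald polynomial, and every summand is a product.
It includes all structure constants of the nonsymmetric Macdonald basis.
At $q=0$ we determine, for each type of partial symmetry, exactly which $t$-atoms
give positive products with all second factors, and for these atoms the rule has no cancellation.
For a symmetric second factor it specializes, term by term, to the formula of Du, Jin and Lin.
\end{abstract}

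\maketitle

\section{Introduction and main results}

The Littlewood--Richardson rule computes a product of two Schur polynomials by counting
tableaux. Haglund, Luoto, Mason and van Willigenburg \cite{HLMW1} refined it by allowing
one factor to be a Demazure atom. Their result has recently been deformed to the
$t$-Demazure atoms $\E_\gamma(t)$ and the Hall--Littlewood polynomials $P_\lambda(t)$.

\begin{theorem}[{\cite[Theorem 1.3]{DJL}}]\label{T:DJL}
Let $\gamma\le\eta$ in $\NN^n$, and let $\lambda$ be a partition of $|\eta|-|\gamma|$ with at
most $n$ parts. With the notation of Definition~\ref{D:DJL}, the coefficient of $\E_\eta(t)$ in
$\E_\gamma(t)P_\lambda(t)$ is
\begin{equation}\label{E:DJL}
\sum_{T\in\SYT(\lambda';\eta,\gamma)}t^{\inv^*(T)+h-m}(1-t)^{\beta^*(T)}
\prod_{j\in\mathcal L(T)\setminus\alpha^*(T)}[\arm^*_j(T)+1]_t ,
\end{equation}
and it lies in $\NN[t,1-t]$.
\end{theorem}

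Both factors here are Macdonald polynomials at $q=0$, and one of them is symmetric.
In \cite[Section 6]{DJL} the authors ask for an extension to general $q$. They note that
Yip \cite{Yip} has an alcove walk formula for that product, but leave open how it is
related to \eqref{E:DJL}. We remove both restrictions at once.

Let $\B=(B_1,\dots,B_k)$ be a division of $[n]=\{1,\dots,n\}$ into consecutive nonempty
intervals, called \emph{blocks}. Let $\delta\in\ZZ^n$ be weakly decreasing on each block,
and let $P^{\B}_\delta(q,t)$ be the Macdonald polynomial that is symmetric within each block
(Definition~\ref{D:P}). For $k=1$ it is the symmetric polynomial $P_\delta(q,t)$, and for $k=n$
it is the nonsymmetric polynomial $E_\delta(q,t)$. For $\gamma\in\NN^n$ write
\[
E_\gamma(q,t)\,P^{\B}_\delta(q,t)=\sum_{\eta\in\ZZ^n}C^\eta_{\gamma\delta}(q,t)\,E_\eta(q,t).
\]

\begin{theorem}\label{T:main}
For all $\B$, $\gamma$, $\delta$ and $\eta$,
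\begin{equation}\label{E:main}
C^\eta_{\gamma\delta}(q,t)=\sum_{\sigma\in\Tab_{\B}(\gamma,\delta;\eta)}
\frac{t^{A(\gamma)}\,\epsilon_\delta}{\omega_\delta\,\epsilon_\eta}\,\wt(\sigma).
\end{equation}
The sum is over the pool tableaux of Definition~\ref{D:tab}, and $A$, $\epsilon$, $\omega$ are given
by \eqref{E:A}, \eqref{E:eps}, \eqref{E:P}. Each summand is a signed monomial times a
quotient of products of binomials $1-q^at^b$.
\end{theorem}

Call $\gamma$ \emph{$\B$-dominant} if $\gamma_i\ge\gamma_j$ whenever $i$ lies in an earlier block than
$j$. For one block this is no condition.

\begin{theorem}\label{T:pos}
Fix $\B$ and $\gamma\in\NN^n$. Then $C^\eta_{\gamma\delta}(0,t)\in\NN[t,1-t]$ for all $\delta$ and $\eta$
if and only if $\gamma$ is $\B$-dominant. In that case, with the notation of Definition~\ref{D:pos},
\begin{equation}\label{E:pos}
C^\eta_{\gamma\delta}(0,t)=\sum_{\sigma\in\Tab^+_{\B}(\gamma,\delta;\eta)}t^{e(\sigma)}
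\prod_{x\text{ a rise of }\sigma}\bigl(1-t^{\mu(x)}\bigr),\qquad e(\sigma)\ge0 .
\end{equation}
The summand of \eqref{E:main} indexed by $\sigma$ specializes at $q=0$ to the summand of
\eqref{E:pos} if $\sigma\in\Tab^+_{\B}(\gamma,\delta;\eta)$, and to $0$ otherwise.
\end{theorem}

For one block we obtain the requested deformation of \eqref{E:DJL}.

\begin{corollary}\label{C:DJL}
Let $k=1$, let $\gamma,\eta\in\NN^n$, and let $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$ have size
$|\eta|-|\gamma|$. Choose $M$ at least as large as every part of $\gamma$ and $\eta$, and put
\[
\tilde\gamma_i=M-\gamma_{n+1-i},\qquad \tilde\eta_i=M-\eta_{n+1-i},\qquad
\tilde\lambda_i=-\lambda_{n+1-i}.
\]
Then $C^\eta_{\gamma\lambda}(q,t)=C^{\tilde\eta}_{\tilde\gamma\tilde\lambda}(q,t)$.
In the formula \eqref{E:main} for the right-hand side, all summands vanish at $q=0$ unless
$\gamma\le\eta$. If $\gamma\le\eta$, those that do not vanish are in bijection with
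$\SYT(\lambda';\eta,\gamma)$, and each specializes to the corresponding summand of \eqref{E:DJL}.
\end{corollary}

The proofs do not use Theorem~\ref{T:DJL}, so they also give a proof of it without LLT polynomials.

The closest earlier work is that of Yip \cite{Yip}, from which we take the idea of applying the
recursion that generates one factor to the other factor. Grouping the steps of the recursion
by boxes of a diagram goes back to Haglund, Haiman and Loehr \cite{HHL} and Lenart \cite{Le}.
Our weights for one block are of the kind found in the $\mathbb A_{q,t}$ calculations of
\cite{CGM,GMRWW}. Products in which one factor has degree one are treated in \cite{Ba,Go,HR}.
An expression for $E_\gamma E_\delta$ can also be obtained in two stages, by combining a monomial
expansion of $E_\gamma$ \cite{HHL,RY} with Yip's expansion of $x^\mu E_\delta$; for singleton blocks
our rule interleaves these two stages. What is new in Theorem~\ref{T:main} is a single rule for all
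$\B$ that has the specializations above.

Positivity in $t$ and $1-t$ is familiar from convolution in affine and parahoric Hecke algebras
(see \cite{Ha}), so the main content of Theorem~\ref{T:pos} is the formula and the necessity of
the condition. That condition is the counterpart of Kouno's criterion for tensor products of Demazure
crystals \cite{Ko}. For $k=n$ and $t=0$ the positivity is due to Pun \cite{Pu}.

Section~\ref{S:2} collects the background. Theorem~\ref{T:main}, Theorem~\ref{T:pos} and
Corollary~\ref{C:DJL} are proved in Sections~\ref{S:3}, \ref{S:4} and \ref{S:5}.
Section~\ref{S:6} contains further remarks.

\section{Background and preliminaries}\label{S:2}

\subsection{Skyline diagrams}
We write $[s]_t=1+t+\dots+t^{s-1}$, and $\xi^+$ for the weakly decreasing rearrangement of $\xi\in\ZZ^n$.
For $\gamma\in\NN^n$, the diagram $\dg(\gamma)$ consists of the boxes $(i,d)$ with $i\in[n]$ and
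$0\le d\le\gamma_i$, where $i$ is the row from the top and $d$ is the column. Boxes with $d=0$ form
the \emph{basement}, and the others are \emph{ordinary}. We read the columns from right to left, each from
top to bottom. The box $(i,d)$ and a later box \emph{attack} each other if the later box is $(j,d)$ with $j>i$
or $(j,d-1)$ with $j<i$. Thus the later boxes attacking an ordinary box are those read strictly between
it and its left neighbour.

Put $\leg(i,d)=\gamma_i-d$. For an ordinary box $v$, let $\arm(v)$ be the number of later boxes that
attack $v$ and have leg at most $\leg(v)$, and put
\[
u(v)=q^{\leg(v)+1}t^{\arm(v)+1}.
\]
For $\xi\in\ZZ^n$ define
\begin{equation}\label{E:A}
A(\xi)=\sum_{i<j}\min(\xi_i+1,\xi_j)=\sum_a(a-1)\xi^+_a+\#\{i<j:\xi_i<\xi_j\}.
\end{equation}
Rows $i<j$ contribute $\gamma_j$ to $\sum_v\arm(v)$ if $\gamma_i\ge\gamma_j$, and $\gamma_i+1$ otherwise. Hence
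$\sum_v\arm(v)=A(\gamma)$.

\begin{definition}[\cite{DJL}]\label{D:DJL}
Let $\gamma\le\eta$ entrywise, and let $v_1,\dots,v_N$ be the boxes of
$\eta/\gamma=\dg(\eta)\setminus\dg(\gamma)$ in reading order. Write $i\sim j$ if $i<j$ and $v_i,v_j$ attack,
and $i\to j$ if $v_j$ is the left neighbour of $v_i$. The set $\SYT(\lambda';\eta,\gamma)$ consists of the standard Young
tableaux $T$ of shape $\lambda'$ such that
\[
i\sim j\ \Longrightarrow\ \col_T(i)\ne\col_T(j),\qquad
i\to j\ \Longrightarrow\ \row_T(i)<\row_T(j).
\]
Let $m$ be the number of pairs $i\sim j$, and $\inv^*(T)$ the number of those with
$\row_T(i)<\row_T(j)$. Put $\mathcal L(T)=\{j:\row_T(j)>1\}$ and
\begin{align*}
h&=\#\{(i,j,d):i<j,\ \gamma_i<d\le\eta_i,\ \gamma_j\le d\le\eta_j\},\\
\arm^*_j(T)&=\#\{i<j:i\not\sim j,\ \row_T(i)=\row_T(j)-1,\ \col_T(i)>\col_T(j)\},\\
\gamma^*(T)&=\{j:\text{some }i\to j\text{ has }\col_T(i)=\col_T(j)\},\\
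\alpha^*(T)&=\{j:\text{some }i\to j\text{ has }\row_T(i)=\row_T(j)-1,\ \col_T(i)>\col_T(j)\},\\
\beta^*(T)&=\#\mathcal L(T)-\#\gamma^*(T)-\#\alpha^*(T).
\end{align*}
\end{definition}

\subsection{Nonsymmetric Macdonald polynomials}
On $\mathbb Q(q,t)[x_1^{\pm1},\dots,x_n^{\pm1}]$ consider the operators
\[
T_i=t+\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}(s_i-1),\qquad \Pi_i=T_i+1-t=tT_i^{-1},\qquad
\rho=x_nT_{n-1}^{-1}\cdots T_1^{-1}.
\]
The $T_i$ satisfy the braid relations and $(T_i-t)(T_i+1)=0$. The operator $T_i$ commutes with multiplication by
$s_i$-invariant polynomials, and $\Pi_if=f$ if and only if $s_if=f$. Also
\begin{equation}\label{E:rel}
T_ix_iT_i=tx_{i+1}\quad(1\le i\le n-1),\qquad \rho T_{i+1}=T_i\rho\quad(1\le i\le n-2).
\end{equation}
For $\eta\in\ZZ^n$ put
\[
r_\eta(i)=1+\#\{j<i:\eta_j\ge\eta_i\}+\#\{j>i:\eta_j>\eta_i\},\qquad
\bar\eta_i=q^{\eta_i}t^{1-r_\eta(i)},
\]
and $\Phi\eta=(\eta_2,\dots,\eta_n,\eta_1+1)$. The nonsymmetric Macdonald polynomials $E_\eta=E_\eta(q,t)$
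are determined by $E_0=1$ and the Knop--Sahi recursion \cite{Kn,Sa}, which in the conventions of
\cite{BF,Ma} reads
\begin{align}
\rho E_\eta&=t^{-\#\{i\ge2:\,\eta_i\le\eta_1\}}E_{\Phi\eta},\label{E:KS1}\\
\Pi_iE_\eta&=\begin{cases}E_\eta&\text{if }\eta_i=\eta_{i+1},\\[1mm]
tE_{s_i\eta}+\dfrac{(1-t)\bar\eta_{i+1}}{\bar\eta_{i+1}-\bar\eta_i}E_\eta&\text{if }\eta_i<\eta_{i+1}.
\end{cases}\label{E:KS2}
\end{align}
They are unitriangular with respect to the monomials, and $E_{\eta+(1^n)}=x_1\cdots x_nE_\eta$.
Their coefficients are regular at $q=0$, and $E_\eta(0,t)$ is the $t$-atom
$\E_\eta(t)=T_wx^{\eta^+}$, where $w$ is shortest with $w\eta^+=\eta$ \cite{Al,HLMW2}.

Put $\epsilon_\eta=E_\eta(1,t,\dots,t^{n-1})$. For $\eta\in\NN^n$, Cherednik's evaluation formula
\cite{Ch,Ma} is
\begin{equation}\label{E:eps}
\epsilon_\eta=t^{A(\eta)}\prod_{\substack{v=(i,d)\in\dg(\eta)\\ d\ge1}}
\frac{1-q^dt^{\,n+1-r_\eta(i)}}{1-u(v)} .
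\end{equation}
It extends to $\ZZ^n$ by $\epsilon_{\eta+(1^n)}=t^{\binom n2}\epsilon_\eta$. In particular
$\epsilon_\eta=t^{A(\eta)}$ at $q=0$.

\subsection{Words and pools}
Fix a weakly decreasing $\nu\in\ZZ^n$. We call $a\in[n]$ a \emph{letter} and $\nu_a$ its \emph{height}. Put
\[
z_a=q^{\nu_a}t^{1-a},\qquad \phi(a,b)=\frac{tz_a-z_b}{z_a-z_b},\qquad
\phi(a,S)=\prod_{b\in S\setminus\{a\}}\phi(a,b).
\]
Note that $\phi(a,b)=0$ if and only if $b=a-1$ and $\nu_a=\nu_b$.

A \emph{list} is a sequence of letters and sets of letters that contains each letter once. It is
\emph{admissible} if $a+1$ never lies in a strictly earlier item than $a$ when $\nu_a=\nu_{a+1}$.
The pairs $(\nu,w)$, with $w=w_1\cdots w_n$ an admissible word, correspond bijectively to the vectors
$\eta=(\nu_{w_1},\dots,\nu_{w_n})\in\ZZ^n$, and then $w_i=r_\eta(i)$. Write $[w]_\nu=[w]=E_\eta/\epsilon_\eta$.

The operators $\Pi_i$ and $\rho$ preserve values at $(1,t,\dots,t^{n-1})$. So \eqref{E:KS1} and
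\eqref{E:KS2} give, with $a,b$ in positions $i,i+1$ of $w$,
\begin{align}
\rho[w]_\nu&=[w_2\cdots w_nw_1]_{\nu+e_{w_1}},\label{E:rho}\\
\Pi_i[\cdots ab\cdots]&=\phi(b,a)[\cdots ba\cdots]+(1-\phi(b,a))[\cdots ab\cdots],\label{E:Pi}\\
t\,\epsilon_{s_i\eta}&=\phi(b,a)\,\epsilon_\eta\qquad\text{if }\eta_i<\eta_{i+1}.\label{E:ratio}
\end{align}
Here $e_a$ is a unit vector. The case $\eta_i>\eta_{i+1}$ of \eqref{E:Pi} follows from the opposite case,
the quadratic relation and $\phi(a,b)+\phi(b,a)=1+t$.

For any distinct $z_1,\dots,z_n$, formula \eqref{E:Pi} defines an action of the Hecke algebra on the
space with basis $[w]$, $w\in\fS_n$. Indeed, if $[w]$ is read as evaluation at
$(z_{w_n},\dots,z_{w_1})$, then \eqref{E:Pi} is the transpose of $\Pi_{n-i}$. For our $z_a$ the admissible
words span a submodule, which is the one above. We extend the bracket to lists multilinearly, replacing
a set $S$ by
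\[
\sum_{\text{orderings }b_1\cdots b_s\text{ of }S}\ \prod_{i<j}\phi(b_i,b_j)\;\,b_1\cdots b_s .
\]
Only admissible words occur in the bracket of an admissible list.

For an interval $I=[p,e]\subseteq[n]$ put
\[
R^I_0=\Pi_p\cdots\Pi_{e-1},\qquad R^I_\infty=T_p\cdots T_{e-1},\qquad
R^I_u=\frac{R^I_0-uR^I_\infty}{1-u},\qquad U^I=\sum_{s\in I}T_s\cdots T_{e-1},
\]
and define
\[
\theta_u(c,a)=\frac{1-t}{1-u}\cdot\frac{z_c-uz_a}{z_c-z_a},\qquad
\theta_\infty(c,a)=\frac{(1-t)z_a}{z_c-z_a}.
\]
In the next lemma we display only the items of a list that are affected.

\begin{lemma}\label{L:pool}
\textup{(a)} The vector $[S]$ is fixed by each $\Pi_i$ for which $S$ occupies both positions $i,i+1$. If
$S\neq\emptyset$, then $[S]=\sum_{a\in S}\phi(a,S)[a,S\setminus\{a\}]$.

\textup{(b)} If $S,c$ occupy the positions $I$, then $U^I[S,c]=[S\cup\{c\}]$, and for every $u$, including $u=\infty$,
\[
R^I_u[S,c]=\phi(c,S)[c,S]+\sum_{a\in S}\theta_u(c,a)\,\phi(a,S)\,[a,(S\cup\{c\})\setminus\{a\}].
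\]
\end{lemma}

\begin{proof}
These identities have no denominators in $z$ other than $z_a-z_b$, so we may take the $z_a$ to be
indeterminates. By \eqref{E:Pi}, a vector is fixed by $\Pi_i$ exactly when its coefficients at
$\cdots ab\cdots$ and $\cdots ba\cdots$ are always in the ratio $\phi(a,b):\phi(b,a)$. Thus $[S]$ spans the invariant
combinations of the orderings of $S$. The expansion in (a) is immediate from the definition.

The terms of $U^I$ are minimal coset representatives, so $U^I[S,c]$ is fixed by
$\Pi_p,\dots,\Pi_{e-1}$. It is therefore a multiple of $[S\cup\{c\}]$. A word beginning with $c$ arises only from
the term $T_p\cdots T_{e-1}$, which gives it the extra factor $\phi(c,S)$. So the multiple is $1$.

Since $\Pi_{i+1}R_0^I=R_0^I\Pi_i$ for $p\le i\le e-2$, the vector $R^I_0[S,c]$ is a combination of $[c,S]$ and
the vectors $[a,(S\cup\{c\})\setminus\{a\}]$. The word $cb_1\cdots b_s$ arises only from $b_1\cdots b_sc$, with
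factor $\phi(c,S)$. The word $acb_1\cdots b_{s-1}$ arises only from $ab_1\cdots b_{s-1}c$, with factor
$(1-\phi(c,a))\prod_i\phi(c,b_i)$. Comparing coefficients of these words gives the formula for $u=0$, because
$1-\phi(c,a)=\theta_0(c,a)$. The same argument works for $u=\infty$, because $t-\phi(c,a)=\theta_\infty(c,a)$.
The general case follows by linearity.
\end{proof}

\begin{definition}\label{D:P}
Let $\fS_{\B}$ be the group of permutations that preserve each block. Then $P^{\B}_\delta$ is the
$\fS_{\B}$-invariant linear combination of the $E_\xi$, $\xi\in\fS_{\B}\delta$, in which $E_\delta$ has coefficient $1$.
\end{definition}

By \eqref{E:Pi} there is at most one such combination. With $\nu=\delta^+$ and $S_j=\{r_\delta(i):i\in B_j\}$,
Lemma~\ref{L:pool}(a) shows that it is
\begin{equation}\label{E:P}
P^{\B}_\delta=\frac{\epsilon_\delta}{\omega_\delta}\,[S_1,\dots,S_k],\qquad
\omega_\delta=\prod_{j=1}^k\ \prod_{\substack{a,b\in S_j\\a<b}}\phi(a,b).
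\end{equation}
At $q=0$ we have
\begin{equation}\label{E:phi0}
\phi(a,b)=1\ \text{ if }\nu_a>\nu_b,\qquad \phi(a,b)=t\ \text{ if }\nu_a<\nu_b,\qquad
\phi(a,b)=\frac{1-t^{b-a+1}}{1-t^{b-a}}\ \text{ if }\nu_a=\nu_b .
\end{equation}
Together with \eqref{E:A} this gives $P^{\B}_\delta(0,t)=\sum_{\xi\in\fS_{\B}\delta}\E_\xi(t)$.

\section{Proof of Theorem \ref{T:main}}\label{S:3}

\subsection{Pool tableaux}
A \emph{state} consists of heights $\nu$ and an admissible list $(w_1,\dots,w_r,S_1,\dots,S_k)$. The word $w$ is the
\emph{queue}, and the sets $S_j$, which may be empty, are the \emph{pools}. The \emph{initial state} has an empty
queue and the $\nu$ and $S_j$ of \eqref{E:P}. A state is changed by holding one letter and making the following moves.
Weights are computed from the heights and pools just before the move, and $p_j=|S_1|+\dots+|S_{j-1}|$.
\begin{itemize}
\item \emph{Draw} a letter $a$ from $S_j$ and hold it. The weight is $t^{-p_j}\phi(a,S_j)$.
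\item \emph{Drop} the held letter into $S_j$. The weight is $t^{p_j}$.
\item \emph{Pass} a pool $S$ with parameter $u$, holding $c$. Either \emph{keep} $c$, with weight $\phi(c,S)$, or
\emph{exchange} it for a letter $a\in S$, with weight $\theta_u(c,a)\phi(a,S)$.
\end{itemize}
After a draw or a pass, the held letter is regarded as standing immediately before that pool in the list.
We allow only moves that leave the list admissible. The excluded moves have weight $0$, since
$\phi(a+1,a)=0$ when $\nu_a=\nu_{a+1}$.

\begin{definition}\label{D:tab}
Give each box of $\dg(\gamma)$ a \emph{colour} in $[k]$, so that $(i,0)$ has colour $j$ for $i\in B_j$.
Start from the initial state and read the boxes in order. At a box $v$ of colour $j$, do (1) or (2), and then (3).
\begin{enumerate}
\item If $v$ has no right neighbour, draw from $S_j$.
\item Suppose $v$ has a right neighbour $v^+$, of colour $l$, and put $u=u(v^+)$. Remove the first letter of the
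queue, raise its height by $1$, and hold it at the end of the list. Pass $S_k,\dots,S_{l+1}$ with parameter $0$.
If $l=j$, pass $S_j$ with parameter $u$. If $l\ne j$, drop into $S_l$, draw from $S_j$, and record the extra weight
\[
\psi_u(l,j)=\frac{1-t}{1-u}\ \text{ if }l<j,\qquad \psi_u(l,j)=\frac{u(1-t)}{t(1-u)}\ \text{ if }l>j .
\]
\item Pass $S_{j-1},\dots,S_1$ with parameter $\infty$. Append the held letter to the queue and call it $\sigma(v)$.
\end{enumerate}
A \emph{pool tableau} $\sigma$ is a colouring together with such a sequence of moves, and $\wt(\sigma)$ is the product of
all the weights. At the end the queue has length $n$. We let $\Tab_{\B}(\gamma,\delta;\eta)$ be the set of pool tableaux
whose final state satisfies $(\nu_{w_1},\dots,\nu_{w_n})=\eta$.
\end{definition}

Let the \emph{window} $W(v)$ consist of $v$ and the earlier boxes that attack it, in reading order.
After the step at $v$, the queue consists of the letters $\sigma(v')$ for $v'\in W(v)$. Moreover
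\begin{equation}\label{E:count}
|S_j|+\#\{v'\in W(v)\text{ of colour }j\}=|B_j|.
\end{equation}

\begin{example}
Take $n=k=2$ and $\gamma=\delta=(0,1)$, so that the product is $x_2\cdot x_2$. Initially $S_1=\{2\}$ and $S_2=\{1\}$.
The box $(2,1)$ must have colour $2$, since otherwise nothing can be drawn at $(1,0)$. We draw $1$, with weight $t^{-1}$, and
pass $S_1$ with parameter $\infty$. Keeping has weight $\frac{1-qt^2}{1-qt}$ and leads to $\eta=(0,2)$. Exchanging has weight
$-\frac{1-t}{1-qt}$ and leads to $\eta=(1,1)$. All other weights are $1$. Since $t^{A(\gamma)}\epsilon_\delta/\omega_\delta=t^2$,
$\epsilon_{02}=t\frac{1-qt^2}{1-qt}$ and $\epsilon_{11}=t$, we get $x_2^2=E_{02}-\frac{1-t}{1-qt}E_{11}$.
\end{example}

\subsection{Generating the first factor}
For $\alpha\in\NN^r$ with $r\le n$, write $E_\alpha$ for $E_{(\alpha,0^{n-r})}$. It is symmetric in $x_{r+1},\dots,x_n$ by
\eqref{E:KS2}.

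\begin{lemma}\label{L:gen}
Let $s=\#\{2\le i\le r:\alpha_i\le\alpha_1\}$ and $u=q^{\alpha_1+1}t^{s+1}$. Then
\[
E_{(\alpha_2,\dots,\alpha_r,\alpha_1+1)}=t^sR_u^{[r,n]}\rho E_\alpha .
\]
\end{lemma}

\begin{proof}
Put $\xi=(\alpha_2,\dots,\alpha_r,0^{n-r},\alpha_1+1)$ and $\xi'=(\alpha_2,\dots,\alpha_r,\alpha_1+1,0^{n-r})$.
By \eqref{E:KS1}, $\rho E_\alpha=t^{-s-(n-r)}E_\xi$. In the word of $\xi$, the displayed zeros carry the letters
$S=\{r+1,\dots,n\}$ and the last position carries $c=r-s$. Only the increasing ordering of $S$ contributes to $[S]$.
In Lemma~\ref{L:pool}(b) we have $\phi(a,S)=0$ for $a>r+1$, and $\theta_u(c,r+1)=0$ because $z_c=uz_{r+1}$. Hence
$R_u^{[r,n]}E_\xi/\epsilon_\xi=\phi(c,S)E_{\xi'}/\epsilon_{\xi'}$. Finally
$\phi(c,S)\epsilon_\xi=t^{n-r}\epsilon_{\xi'}$ by \eqref{E:ratio}.
\end{proof}

\subsection{Commuting past the second factor}
Let $g=P^{\B}_\delta$, regarded as a multiplication operator. It need not commute with the operators in
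Lemma~\ref{L:gen}, so we use a finite family of its conjugates. Let $\chi_0=1^{|B_1|}\cdots k^{|B_k|}$. For a rearrangement
$\chi$ of $\chi_0$, put $g_\chi=T_wgT_w^{-1}$, where $w$ is shortest with $w\chi_0=\chi$.

\begin{lemma}\label{L:g}
\textup{(a)} If $\chi_i\le\chi_{i+1}$, then $g_{s_i\chi}T_i=T_ig_\chi$, or equivalently $g_\chi\Pi_i=\Pi_ig_{s_i\chi}$.

\textup{(b)} We have $\rho\,g_\chi=g_{\chi_2\cdots\chi_n\chi_1}\,\rho$.
\end{lemma}

\begin{proof}
If $\chi_i<\chi_{i+1}$, then $s_iw$ is the shortest permutation for $s_i\chi$, and $T_{s_iw}=T_iT_w$. If $\chi_i=\chi_{i+1}$,
then $T_iT_w=T_wT_{i'}$ for some $s_{i'}\in\fS_{\B}$, and $T_{i'}$ commutes with $g$. This proves (a).

By (a) and $\rho T_{i+1}=T_i\rho$, it suffices to prove (b) when $\chi_2\le\dots\le\chi_n$. Let $B_{\chi_1}=[p+1,e]$.
The two conjugating elements are then $T_1\cdots T_p$ and $T_{n-1}\cdots T_e$. By \eqref{E:rel},
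\[
(T_{n-1}\cdots T_e)^{-1}\rho\,(T_1\cdots T_p)=t^{e-n}x_eT_{e-1}^{-1}\cdots T_{p+1}^{-1},
\]
and this commutes with $g$.
\end{proof}

If a word $\kappa$ uses each colour $j$ at most $|B_j|$ times, \emph{complete} it to a rearrangement $\chi$ of $\chi_0$ by
appending the missing colours in weakly increasing order, and write $g_\kappa=g_\chi$. Now let $\kappa$ have length $r-1<n$.
Let $I_l\subseteq[r,n]$ be the positions of the appended colour $l$, and put $p_l=|I_1|+\dots+|I_{l-1}|$. If $I_l\ne\emptyset$, put
\[
L_l=T_r\cdots T_{\min I_l-1},\qquad K_l=\Pi_{\max I_l}\cdots\Pi_{n-1}.
\]

\begin{lemma}\label{L:step}
Let $I_j\ne\emptyset$.

\textup{(a)} If $f$ is symmetric in $x_r,\dots,x_n$, then $g_{\kappa j}f=t^{-p_j}L_j\,g_\kappa f$.

\textup{(b)} If $f$ is symmetric in $x_{r+1},\dots,x_n$, then
\[
g_{\kappa j}R_u^{[r,n]}\rho f=L_jR_u^{I_j}K_j\,\rho\,g_{j\kappa}f
+\sum_{l\ne j,\ I_l\ne\emptyset}\psi_u(l,j)\,t^{p_l-p_j}L_jU^{I_l}K_l\,\rho\,g_{l\kappa}f .
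\]
\end{lemma}

\begin{proof}
By Lemma~\ref{L:g}, $g_{\kappa j}=L_jg_\kappa L_j^{-1}$, which gives (a). The same lemma shows that $g_\kappa$ commutes with
$R_u^{I_j}$ and $U^{I_l}$, and that $g_\kappa K_l\rho=K_l\rho\,g_{l\kappa}$. So for (b) it is enough to prove
\begin{equation}\label{E:key}
L_j^{-1}R_u^{[r,n]}F=R_u^{I_j}K_jF+\sum_{l\ne j,\ I_l\ne\emptyset}\psi_u(l,j)\,t^{p_l-p_j}U^{I_l}K_lF
\end{equation}
for $F=\rho f$. By \eqref{E:rel}, $F$ is symmetric in $x_r,\dots,x_{n-1}$.

Shift the indices so that $r=1$, and put $y_s=t^{s-1}\Pi_s\cdots\Pi_{n-1}F$. The Hecke relations give
\[
T_sy_s=y_{s+1},\qquad T_sy_{s+1}=ty_s+(t-1)y_{s+1},\qquad T_sy_{s'}=ty_{s'}\quad(s'\ne s,s+1).
\]
For $I=[p+1,e]$, induction on $|I|$ then gives
\[
R_0^Iy_e=t^{|I|-1}y_{p+1},\qquad
R_\infty^Iy_e=t^{|I|-1}\Bigl(y_{p+1}+(1-t^{-1})\sum_{s=p+2}^ey_s\Bigr),\qquad
U^Iy_e=t^{|I|-1}\sum_{s\in I}y_s .
\]
Put $\zeta=\frac{u(1-t)}{t(1-u)}$. Since $K_lF=t^{1-e}y_e$ with $e=\max I_l$, the right-hand side of \eqref{E:key} equals
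\begin{equation}\label{E:both}
t^{-p_j}\Bigl(\frac{1-t}{1-u}\sum_{s\le p_j}y_s+y_{p_j+1}+\zeta\sum_{s>p_j+1}y_s\Bigr).
\end{equation}
On the left, $R_u^{[1,n]}F=(1-\zeta)y_1+\zeta\sum_sy_s$. The operator $t^{p_j}L_j^{-1}=\Pi_{p_j}\cdots\Pi_1$ fixes
$\sum_sy_s$ and sends $y_1$ to $y_{p_j+1}+(1-t)\sum_{s\le p_j}y_s$. As $(1-\zeta)(1-t)+\zeta=\frac{1-t}{1-u}$, the left-hand side
also equals \eqref{E:both}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
For a box $v$, let $\alpha(v)$ be the sequence of legs of the boxes of $W(v)$. Let $A_v$ be the sum of the arms of the boxes read before $v$
that are not in $W(v)$. We claim that, for each colouring $\kappa$ of $W(v)$ that uses every colour $j$ at most $|B_j|$ times,
\begin{equation}\label{E:ind}
g_\kappa E_{\alpha(v)}=t^{A_v}\frac{\epsilon_\delta}{\omega_\delta}\sum\wt(\sigma)\,[w,S_1,\dots,S_k]_\nu .
\end{equation}
The sum is over all colourings of the boxes up to $v$ that extend $\kappa$, together with all sequences of moves up to $v$, and the bracket
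is that of the state reached. (The condition on basement colours is imposed only at the end.) Before the first box, the
claim is \eqref{E:P}.

Let $v$ have colour $j$. If $v$ has no right neighbour, the window gains a box of leg $0$, so $E_\alpha$ is unchanged. Apply
Lemma~\ref{L:step}(a), and expand the pool $S_j$ by Lemma~\ref{L:pool}(a). This is the draw. The operator $L_j$ is the product of the operators
$R_\infty$ that pass $S_{j-1},\dots,S_1$, so by Lemma~\ref{L:pool}(b) it performs step (3).

If $v$ has a right neighbour $v^+$, the previous window consists of $v^+$ followed by the later boxes attacking $v^+$.
So Lemma~\ref{L:gen} applies with $s=\arm(v^+)$ and $u=u(v^+)$, and it produces $E_{\alpha(v)}$. Now apply Lemma~\ref{L:step}(b),
in which $l$ is the colour of $v^+$. By \eqref{E:rho}, $\rho$ raises the first letter of the queue and moves it to the end of the list.
By Lemma~\ref{L:pool}, $K_l$ passes $S_k,\dots,S_{l+1}$ with parameter $0$, and $R_u^{I_j}$ passes $S_j$ with parameter $u$.
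For $l\ne j$, the operator $U^{I_l}$ drops the held letter into $S_l$. The pools then have sizes $|I_1|,\dots,|I_k|$ by \eqref{E:count}.
Expanding $S_j$ is the draw, and $t^{p_l-p_j}$ is the product of the powers of $t$ assigned to the drop and the draw. Again $L_j$ performs step (3).
This proves \eqref{E:ind}.

At the last box $v=(n,0)$ the window is the basement, $\alpha(v)=\gamma$ and $A_v=A(\gamma)$. Take $\kappa=\chi_0$, so that $g_\kappa=g$.
Since $[w]_\nu=E_\eta/\epsilon_\eta$, equation \eqref{E:ind} becomes \eqref{E:main}. The last assertion of the theorem is clear from the weights.
\end{proof}

\section{Proof of Theorem \ref{T:pos}}\label{S:4}

\begin{definition}\label{D:pos}
Let $\Tab^+_{\B}(\gamma,\delta;\eta)$ consist of the pool tableaux in $\Tab_{\B}(\gamma,\delta;\eta)$ in which every box has the colour of the
basement box in its row, and the held letter is never exchanged for a letter of smaller height. A \emph{rise} is an exchange of the held letter $c$
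for a letter of greater height. For a rise $x$, let $\mu(x)$ be the number of letters of height $\nu_c$ in that pool just after the exchange.
For a draw or pass $x$, let $N(x)$ be the number of letters in the pool, before the move, that are smaller than the letter held after it. Put
\[
e(\sigma)=A(\gamma)+A(\delta)-A(\eta)+\sum_xN(x).
\]
\end{definition}

\begin{proof}[Proof of sufficiency and of \eqref{E:pos}]
All weights are regular at $q=0$, and there $u(v)=0$. Let $\gamma$ be $\B$-dominant, and let $\wt(\sigma)\ne0$ at $q=0$.

Since $\psi_0(l,j)=0$ for $l>j$, the boxes in the rows of $B_j$ have colours at most $j$. We show by induction on $j$ that they all have colour $j$.
Let $v=(i,d)$ with $i\in B_j$, and let $l<j$. By dominance, the boxes $(i',d)$ with $i'\in B_l$ exist. They lie in $W(v)$ and have colour $l$.
By \eqref{E:count}, $v$ cannot have colour $l$, and $S_l$ is empty. Hence $v$ has colour $j$, and $p_j=0$ at this step.
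Apart from passes of empty pools, the only moves are therefore draws of weight $\phi(a,S)$ and passes with parameter $0$.

By admissibility, the letters of a given height in a pool $S$ form an interval, and a letter $a$ taken from $S$ is the smallest in its interval.
If that interval has $s$ letters, then \eqref{E:phi0} gives $\phi(a,S)=t^{N(x)}[s]_t$. The held letter $c$ can be kept only if $S$ has no letter of its height,
and then $\phi(c,S)=t^{N(x)}$. Finally, at $q=0$,
\[
\theta_0(c,a)=0\ \text{ if }\nu_a<\nu_c,\qquad \theta_0(c,a)=1-t\ \text{ if }\nu_a>\nu_c,\qquad
\theta_0(c,a)=\frac1{[s]_t}\ \text{ if }\nu_a=\nu_c ,
\]
where the last case uses $c=a+s$. So the tableaux of nonzero weight are exactly those of $\Tab^+_{\B}$. A draw has weight $t^{N(x)}[s]_t$, a rise has
weight $t^{N(x)}(1-t)[s]_t$, and every other pass has weight $t^{N(x)}$.

Consider the product, over all pools and heights, of the $t$-factorial of the number of letters of that height in that pool. It starts at
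$\omega_\delta|_{q=0}$ and ends at $1$. A draw divides it by $[s]_t$, a rise multiplies it by $[\mu(x)]_t/[s]_t$, and other moves do not change it.
Hence the product of the factors $[s]_t$ over all draws and rises is $\omega_\delta\prod_{\text{rises}}[\mu(x)]_t$. Since $\epsilon_\xi=t^{A(\xi)}$ at $q=0$,
the summands of \eqref{E:main} specialize as claimed.

The $t$-atoms are unitriangular with coefficients in $\ZZ[t]$, so $C^\eta_{\gamma\delta}(0,t)\in\ZZ[t]$. Each summand of \eqref{E:pos} has lowest term
$t^{e(\sigma)}$ with coefficient $+1$, so the terms of least degree cannot cancel. Thus $e(\sigma)\ge0$ for all $\sigma$. As $1-t^\mu=(1-t)[\mu]_t$,
every summand lies in $\NN[t,1-t]$.
\end{proof}

\begin{proof}[Proof of necessity]
Suppose $\gamma_i<\gamma_j$, where $j\in B_l$ and $i$ lies in an earlier block. Let $\delta$ be the unit vector at $\min B_l$, so that
$P^{\B}_\delta(0,t)=\sum_{s\in B_l}x_s$. By \eqref{E:rel},
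\[
x_s=\Pi_s\cdots\Pi_{n-1}\,\rho\,T_1\cdots T_{s-1}.
\]
At $q=0$, the operator $\rho$ sends $\E_\xi$ to a power of $t$ times $\E_{\Phi\xi}$. By \eqref{E:Pi} and \eqref{E:phi0}, each of $\Pi_p$ and $T_p$ sends
$\E_\xi$ to a power of $t$ times $\E_{s_p\xi}$, plus possibly a \emph{diagonal term}. For $\Pi_p$ this term is $(1-t)\E_\xi$, present when $\xi_p>\xi_{p+1}$.
For $T_p$ it is $-(1-t)\E_\xi$, present when $\xi_p<\xi_{p+1}$.

Let $\eta$ agree with $\gamma$ except that $\eta_i=\gamma_j$ and $\eta_j=\gamma_i+1$. Expand $\sum_{s\in B_l}x_s\E_\gamma$ using these formulas.
If no $T_p$ contributes its diagonal term, the first $s-1$ parts of $\gamma$ are unchanged, and we do not reach $\eta$. Therefore
\[
C^\eta_{\gamma\delta}(0,t)=-K(1-t)+O((1-t)^2),
\]
where $K$ counts the ways of reaching $\eta$ with exactly one diagonal term. Taking $s=j$ and the diagonal term of $T_i$ shows that $K\ge1$.
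So the coefficient is negative for $t$ slightly less than $1$, and it is not in $\NN[t,1-t]$.
\end{proof}

\section{Proof of Corollary \ref{C:DJL}}\label{S:5}

The involution $f\mapsto f(x_n^{-1},\dots,x_1^{-1})$ conjugates $T_i$ to $T_{n-i}$ and $\rho$ to $t^{1-n}\rho^{-1}$. By \eqref{E:KS1} and \eqref{E:KS2} it therefore sends
$E_\xi$ to $E_{(-\xi_n,\dots,-\xi_1)}$, and so it sends $P_\lambda$ to $P_{\tilde\lambda}$. Applying it and multiplying by $(x_1\cdots x_n)^M$ gives
$C^\eta_{\gamma\lambda}=C^{\tilde\eta}_{\tilde\gamma\tilde\lambda}$. By Theorem~\ref{T:pos}, it remains to compare
$\Tab^+=\Tab^+_{\B}(\tilde\gamma,\tilde\lambda;\tilde\eta)$ with $\SYT(\lambda';\eta,\gamma)$.

There is only one pool. During the step at $v$, after any raising, call a letter \emph{available} if it is not in the queue. Let $\hgt(v)$ be the height of $\sigma(v)$
when it is appended. By admissibility, $\sigma(v)$ is the smallest available letter of that height. Thus a pool tableau is the same as a function $\hgt$ such that
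a letter of height $\hgt(v)$ is available at every $v$. It lies in $\Tab^+$ if and only if
\begin{equation}\label{E:ht}
\hgt(i,0)=\tilde\eta_i\qquad\text{and}\qquad\hgt(i,d-1)>\hgt(i,d)\quad(1\le d\le\tilde\gamma_i).
\end{equation}

\subsection{From pool tableaux to standard tableaux}
Let $\sigma\in\Tab^+$, and call $v$ \emph{negative} if $\hgt(v)<0$. By \eqref{E:ht}, $\hgt(i,d)\le\tilde\eta_i-d$, so all boxes with $d>\tilde\eta_i$ are negative.
Each letter $a$ is raised from $-\lambda_{n+1-a}$ to a nonnegative height, so there are exactly $|\lambda|=|\tilde\gamma|-|\tilde\eta|$ negative boxes.
It follows that $\tilde\eta\le\tilde\gamma$, that is $\gamma\le\eta$, and that the negative boxes are those of $\tilde\gamma/\tilde\eta$. Then \eqref{E:ht} forces
\begin{equation}\label{E:forced}
\hgt(i,d)=\tilde\eta_i-d\qquad(0\le d\le\tilde\eta_i).
\end{equation}

The rotation $(i,d)\mapsto(n+1-i,M+1-d)$ carries $\tilde\gamma/\tilde\eta$ to $\eta/\gamma$. It preserves attacking pairs and reverses the reading order.
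We use it to name the negative boxes, which are thus read in the order $v_N,\dots,v_1$. If $i\to j$, then $v_j$ is now the right neighbour of $v_i$. Define $T$ by
\begin{equation}\label{E:T}
\row_T(j)=-\hgt(v_j),\qquad \col_T(j)=n+1-\sigma(v_j).
\end{equation}
The letter $a$ is appended successively at the heights $-\lambda_{n+1-a},\dots,-1$. So $T$ has shape $\lambda'$ and increasing columns. At each height, letters are appended in increasing
order, so the rows of $T$ increase. Attacking boxes have their letters in the queue at the same time, so these letters differ. Together with \eqref{E:ht}, this shows that
$T\in\SYT(\lambda';\eta,\gamma)$. By \eqref{E:forced}, $T$ determines $\sigma$.

\subsection{The inverse map}
Given $T\in\SYT(\lambda';\eta,\gamma)$, define $\hgt$ by \eqref{E:forced} and the first equation of \eqref{E:T}. Then \eqref{E:ht} holds. We check, by induction along the reading order,
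that the required letter is available and that the second equation of \eqref{E:T} holds.

Consider $v_j$, and put $a=n+1-\col_T(j)$. If there is an entry $j'$ directly below $j$, then $v_{j'}$ does not attack $v_j$, so it has left the window. Whether or not there is one, $a$ is therefore
available at height $-\row_T(j)$. A smaller letter of that height corresponds to an entry to the right of $j$ in $T$, whose box has been read, so that letter is in the queue.
Hence $\sigma(v_j)=a$.

At $(i,d)$ with $d<\tilde\eta_i$, the letter just raised has the required height. Such a step leaves the heights in the pool unchanged. It follows that the pool never contains a letter of positive height.

It remains to treat $v=(i,\tilde\eta_i)$. Let $F$ be the number of rows $i'$ for which $(i',\tilde\eta_{i'})$ is read before $v$. The queue contains exactly $F$ letters of nonnegative height.
Each letter that still has negative height corresponds to an entry $j$ in the first row of $T$ such that the left neighbour of $v_j$ is read after $v$. As $\row_T(j)=1$, there is no $i''\to j$.
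So that left neighbour has the form $(i',\tilde\eta_{i'})$. Hence at most $n-F-1$ letters have negative height, and a letter of height $0$ is available. This completes the bijection.

\subsection{The weights}
By \eqref{E:forced}, a rise can occur only at the left neighbour $v$ of a box $v_j$ with $j\in\mathcal L(T)$. Fix such a $j$, put $r=\row_T(j)$, and consider the moment when $\sigma(v_j)$ has just been raised to
height $1-r$. The negative boxes that have left the window are the $v_{j'}$ with $j'\ge j$, and those still in it are the $v_i$ with $i\sim j$. So the other available letters of height $1-r$ correspond to
the entries $i<j$ in row $r-1$ of $T$ with $\col_T(i)>\col_T(j)$ and $i\not\sim j$. There are $\arm_j^*(T)$ of them.

There are three cases. If the letter is kept, then $j\in\gamma^*(T)$ and $\arm^*_j(T)=0$. If it is exchanged for a smaller letter of the same height, then $j\in\alpha^*(T)$.
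Otherwise there is a rise $x$ with $\mu(x)=\arm^*_j(T)+1$, and $j$ lies in neither set. Therefore
\[
\prod_{x\text{ a rise}}(1-t^{\mu(x)})=(1-t)^{\beta^*(T)}\prod_{j\in\mathcal L(T)\setminus\alpha^*(T)}[\arm^*_j(T)+1]_t .
\]

Finally we compute $e(\sigma)$. Call an attacking pair $(v',v)$, with $v'$ read first, a \emph{descent} if $\hgt(v')\ge\hgt(v)$. By admissibility this means $\sigma(v')<\sigma(v)$.
The move $x$ at $v$ has
\[
N(x)=\sigma(v)-1-\#\{v':(v',v)\text{ is a descent}\}.
\]
The letter $a$ occurs $\tilde\eta^+_a-\tilde\lambda_a+1$ times. So \eqref{E:A} gives
\[
A(\tilde\lambda)-A(\tilde\eta)+\sum_v(\sigma(v)-1)=\#\{i<j:\tilde\eta_i\ge\tilde\eta_j\},
\]
which is the number of descents within the basement. Hence $e(\sigma)$ is $A(\tilde\gamma)$ minus the number of descents $(v',v)$ with $v'$ ordinary.

If $v'$ is negative, so is $v$, and there are $m-\inv^*(T)$ such descents. For the remaining ones, fix rows $i<j$. If $\tilde\eta_i\ge\tilde\eta_j$, they are the pairs $((i,d),(j,d))$ with
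$1\le d\le\min(\tilde\eta_i,\tilde\gamma_j)$. Otherwise they are the pairs $((j,d),(i,d-1))$ with $1\le d\le\min(\tilde\eta_j,\tilde\gamma_i+1)$. In both cases their number is
$\min(\max(\tilde\eta_i,\tilde\eta_j),\tilde\gamma_i+1,\tilde\gamma_j)$. Subtracting this from the term $\min(\tilde\gamma_i+1,\tilde\gamma_j)$ of $A(\tilde\gamma)$ leaves
\[
\#\{d:\tilde\eta_i<d\le\tilde\gamma_i+1,\ \tilde\eta_j<d\le\tilde\gamma_j\}.
\]
Under the rotation, the sum of these numbers over $i<j$ is $h$. So $e(\sigma)=\inv^*(T)+h-m$, and the corollary follows.\qed

\section{Final remarks}\label{S:6}

For one block, Lemma~\ref{L:gen} replaces a run of consecutive intertwiners in Yip's derivation by a single operator $R_u$. Corollary~\ref{C:DJL} thus supplies the connection asked about in \cite{DJL}:
after reversing and inverting the variables, grouping the intertwiners by boxes and setting $q=0$, one obtains \eqref{E:DJL}.

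The restriction to $q=0$ in Theorem~\ref{T:pos} is needed even for numerical positivity. Take $n=3$, $k=1$, $\gamma=(0,1,0)$, $\delta=(1,0,0)$ and $\eta=(1,0,1)$. There is one pool tableau, with letters
$2,1,3,2$ in reading order, and \eqref{E:main} gives
\[
C^\eta_{\gamma\delta}(q,t)=-\frac{qt(1-q)(1-t)^2}{(1-qt)^2(1-qt^2)} .
\]
This is negative for all $0<q,t<1$.

Outside the range of Theorem~\ref{T:pos}, the sum \eqref{E:main} can have cancellation. That theorem concerns positivity for all $\delta$ at once. We have not classified the individual pairs $(\gamma,\delta)$ whose
product is positive, and we make no claim about the signs of the structure constants of the symmetric Macdonald polynomials.

\end{document}
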